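\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}{Problem}

\def\RRA{{\sf RRA}}
\def\wRRA{{\sf wRRA}}
\def\id{1'}
\def\di{0'}
\def\rp{\mathbin{;}}
\def\A{\mathfrak{A}}
\def\L{\mathfrak{L}}
\def\R{\mathfrak{R}}
\def\spn#1{\langle #1\rangle}
\def\supp{\operatorname{supp}}

\title{A weakly representable Lyndon algebra is representable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Lyndon's relation algebra of a line with $p+1$ points is
weakly representable if and only if there is a projective plane of
order $p$. Every weak representation is a subdirect product of affine
planes, and every finite one is a direct product. This answers a
question of Alm, Hirsch and Maddux. It also shows that the algebras
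they used to separate \RRA\ from \wRRA\ are not weakly representable.
We prove their main theorem by a different construction.
\end{abstract}

\section{Introduction}
A weak representation of a relation algebra, a notion that goes back
to J\'onsson~\cite{J59}, is required to respect intersection,
composition, converse and the constants, but not union or complement.
The class \wRRA\ of algebras having one is a variety~\cite{Pecsi09}
containing the variety \RRA\ of representable relation algebras. It is
not finitely axiomatizable~\cite{HM00}, and \RRA\ is not finitely
axiomatizable over it~\cite{And94}.

Much of the theory of \RRA\ rests on the algebras that
Lyndon~\cite{Ly61} built from projective geometries. He proved that
the algebra $\L(p,0)$ of a line with $p+1$ points is representable
exactly when there is a projective plane of order $p$. From this and
the Bruck--Ryser theorem, Monk~\cite{Monk64} deduced that \RRA\ has no
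finite basis, and J\'onsson~\cite{Jon91} that it has no equational
basis in finitely many variables. Lyndon's proof depends on unions: it
starts from the fact that any two points are related by an atom. In a
weak representation this fails, and the base can be arbitrarily large
or infinite. Alm, Hirsch and Maddux~\cite[Problem~2]{AHM} asked
whether $\L(p,0)$ is weakly representable for every $p\geq3$. We show
that Lyndon's theorem holds without unions.

\begin{thm}\label{main}
The Lyndon algebra of a finite projective geometry of order at least
$3$ is weakly representable if and only if it is representable. In
particular, for $p\geq3$, $\L(p,0)\in\wRRA$ if and only if there is a
projective plane of order $p$.
\end{thm}

In dimension $2$ or more this follows from the work of J\'onsson and
Lyndon. The new case is that of a line, where we determine the
structure of all weak representations.

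\begin{thm}\label{structure}
Let $p\geq3$. Every weak representation of $\L(p,0)$ is a subdirect
product of representations, that is, of affine planes of order $p$.
Up to isomorphism, the weak representations over finite sets are
exactly the direct products of finitely many such planes.
\end{thm}

It follows that \wRRA\ has no equational basis in finitely many
variables, and that its equational complexity has a log-log lower
bound. These are Problems~1 and~3 of~\cite{AHM}; see
also~\cite{Alm17}.

Our results contradict part of~\cite{AHM}. That paper considers
extensions $\L(p,n)$ of $\L(p,0)$, which are not representable when
$2n>p$, and asserts that they are weakly representable when $p$ is a
prime power. We show that none of those with $2n>p$ is weakly
representable, and we locate the error. The main theorem
of~\cite{AHM}, that \RRA\ has no finite-variable equational basis over
\wRRA, was deduced from the assertion. It is nevertheless true, and we
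supply a proof.

\section{Proof of Main Result}
We use the notation of~\cite{HH}, with $\di=\overline{\id}$. All our
relation algebras are finite, integral and symmetric, hence
commutative.

\begin{defn}
A \emph{weak representation} of $\A$ over a set $D$ is an injection
$\theta:\A\to\mathcal P(D^2)$ that sends $0,1,\id$ to $\emptyset$,
$D^2$ and the identity, and sends meet, converse and $\rp$ to
intersection, inverse and composition. It is a \emph{representation}
if it also respects joins and complements.
\end{defn}

For integral algebras it costs nothing to take $D^2$ as the unit,
since one can restrict to a class of $1^\theta$. The \emph{direct
product} of a non-empty family of representations $\phi_\lambda$ over
$D_\lambda$ is the weak representation over $\prod D_\lambda$ in which
$b$ holds of a pair when it holds in every coordinate. A weak
representation is a \emph{subdirect product} of the $\phi_\lambda$ if
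it is isomorphic to the restriction of the direct product to a subset
that projects onto every factor.

Fix $p\geq3$. The atoms of $\L(p,0)$ are $\id,a_0,\dots,a_p$, with
\[a_i\rp a_i=\id+a_i,\qquad
a_i\rp a_j=\di\cdot\overline{a_i+a_j}\quad(i\neq j).\]
Its representations are the affine planes of order $p$ with parallel
classes numbered $0,\dots,p$, where $a_i$ relates distinct points on a
line of class $i$~\cite{Ly61}. Every permutation of the indices is an
automorphism. Put
\[e_i=\id+a_i,\qquad a_{ij}=a_i+a_j,\qquad r_i=\overline{a_i},\qquad
c_i=\di\cdot r_i.\]
For distinct $i,j,k$, direct calculation gives
\begin{gather}
e_i\rp e_i=e_i,\quad e_i\rp e_j=1,\quad e_i\cdot e_j=\id,\quad
c_i\rp e_i=c_i,\quad c_i\cdot e_j=a_j,\label{net}\\
a_{ij}\rp a_k=c_k,\qquad a_{ij}\rp a_j=r_i,\qquad
a_{ij}\rp e_j=1,\label{prod1}\\
r_i\rp a_i=\di,\qquad(\id+a_{ij})\rp a_k=\di.\label{prod2}
\end{gather}

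Fix a weak representation $\theta$ of $\L(p,0)$ over $D$, and write
$b(x,y)$ for $(x,y)\in b^\theta$. By~\eqref{net}, $e_i^\theta$ is an
equivalence relation. Its classes are the \emph{$i$-lines}, or lines
of \emph{direction} $i$, and $\ell_i(x)$ is the one through $x$. Lines
of different directions meet in exactly one point.

Points $u,v$ of a $k$-line $L$ are \emph{orthogonal}, $u\perp v$, if
$\di(u,v)$, or equivalently $a_k(u,v)$. This relation is symmetric and
irreflexive. For $x\in D$ and $m\neq k$, let $x_m$ be the point
$\ell_m(x)\cap L$, the \emph{projection} of $x$ on $L$ along $m$. By
\eqref{net},
\begin{equation}\label{far}
c_m(x,t)\iff x_m\perp t\qquad(t\in L).
\end{equation}
Since $c_m$ depends only on the $m$-lines through its arguments,
projection from one line onto another, along a direction different
from both, is a bijection that preserves $\perp$ in both directions.
For $u,v\in L$ let
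\[\spn{u,v}=\{w\in L:\text{every $t\in L$ with $t\perp u$ and
$t\perp v$ has $t\perp w$}\}.\]
Call $H\subseteq L$ \emph{convex} if $\spn{u,v}\subseteq H$ for all
orthogonal $u,v\in H$. The sets $t^\perp=\{w\in L:w\perp t\}$ are
convex, as are intersections of convex sets.

In a direct product of planes, $u\perp v$ says that $u$ and $v$ differ
in every coordinate, and $\spn{u,v}$ consists of the points that agree
in each coordinate with $u$ or with $v$. Our task is to recover the
coordinates from $\perp$. The language is borrowed from orthogonality
spaces, where Gram--Schmidt arguments like Lemma~\ref{GS} are familiar
(see~\cite{PV}), but we need no results from that theory.

Suppose that $c_k(z,w)$ for one, and hence every, point $w$ of the
$k$-line $L$. Then $a_m(z,z_m)$ for all $m\neq k$, so by~\eqref{far}
the $p$ points $z_m$ are pairwise orthogonal. We call them a
\emph{frame} of $L$. Since $\prod_{m\neq i}c_m=a_i$ and
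$\prod_mc_m=0$, the only point of $L$ orthogonal to all $z_m$ with
$m\neq i$ is $z_i$, and no point is orthogonal to the whole frame.
Every $u\in L$ lies in a frame: as $\id\leq a_i\rp a_i$, we may choose
$z$ with $a_i(u,z)$ for some $i\neq k$.

\begin{lem}\label{span}
Let $i,j,k$ be distinct, let $u\perp v$ on a $k$-line $L$, and let
$z=\ell_i(u)\cap\ell_j(v)$. For $w\in L$ we have $w\in\spn{u,v}$ if
and only if $a_{ij}(z,w)$. Moreover, for every $t\in L$ some point of
$\spn{u,v}$ is orthogonal to $t$.
\end{lem}
\begin{proof}
From $u\perp z_j$ we get $c_j(z,u)$, so $a_i(z,u)$, so $c_k(z,u)$.
Thus $z$ defines a frame with $z_i=u$ and $z_j=v$. If $w\in\spn{u,v}$
then $w$ is orthogonal to the other points of this frame. Hence
$c_m(z,w)$ for all $m\neq i,j$, which is $a_{ij}(z,w)$.

Conversely, let $a_{ij}(z,w)$ and $t\perp u,v$. Then
$(c_i\cdot c_j)(z,t)$. The elements $a_{ij}$ and $c_i\cdot c_j$ are
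disjoint, so their relative product is below $\di$, and $w\perp t$.
For the last statement, apply $c_k=a_{ij}\rp a_k$ to the pair $(z,t)$.
\end{proof}

\begin{lem}\label{GS}
No line contains $p+1$ pairwise orthogonal points. A convex subset of
a line $L$ that contains $p$ pairwise orthogonal points is equal to
$L$.
\end{lem}
\begin{proof}
We show by induction on $m\geq2$ that if a convex set $H$ contains
pairwise orthogonal points $u_1,\dots,u_m$, and $t\in L$, then
$H\cap t^\perp$ contains $m-1$ pairwise orthogonal points. By
Lemma~\ref{span}, choose $w,w'\in\spn{u_1,u_2}$ with $w\perp t$ and
$w'\perp w$. If $m=2$ we are done. Otherwise $w',u_3,\dots,u_m$ are
pairwise orthogonal points of the convex set $H\cap w^\perp$. By
induction $H\cap w^\perp\cap t^\perp$ contains $m-2$ pairwise
orthogonal points, and we add $w$ to them.

Now let $t$ run through a frame. Starting with $p+1$ points we would
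reach a point orthogonal to the whole frame. Starting with $p$ points
of $H$, we reach a point of $H$ orthogonal to any prescribed $p-1$
points of the frame. So $H$ contains every frame.
\end{proof}

The force of the next lemma is that its left-hand condition does not
mention $j$.

\begin{lem}\label{key}
Let $L$ be a $k$-line, let $x\in D$, and let $i,j,k$ be distinct. For
$s\in L$,
\[a_{ik}(x,s)\iff s\perp x_j\text{ and }x_i\in\spn{s,x_j}.\]
There is at least one such $s$.
\end{lem}
\begin{proof}
As $a_{ik}\leq c_j$, both sides imply $s\perp x_j$, so assume this.
Project $L$ onto $\ell_j(x)$ along $i$. This sends $x_i$ to $x$, fixes
$x_j$, and sends $s$ to some $s'\perp x_j$. Since
$s=\ell_i(s')\cap\ell_k(x_j)$, Lemma~\ref{span} on the line
$\ell_j(x)$ says that $x\in\spn{s',x_j}$ if and only if $a_{ik}(s,x)$.
Existence follows from $a_{ik}\rp e_k=1$.
\end{proof}

For the next three lemmas let $L$ be a $0$-line. For $u,v\in L$ put
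\[B(u,v)=\{w\in L:r_0(x,w)\},\quad\text{where }
x=\ell_1(u)\cap\ell_2(v).\]
In a product of planes, these are the points that agree with $u$
wherever $u$ agrees with $v$. A \emph{partner} of $(u,v)$ is a point
$s\in L$ with $s\perp v$ and $u\in\spn{s,v}$. By Lemma~\ref{key},
partners exist, and they are the points $s\in L$ with $a_{01}(x,s)$.

\begin{lem}\label{blocks}
Let $s,t,u,v,w\in L$.
\begin{enumerate}
\item[(a)] If $t\perp u$, then $(u,v)$ has a partner orthogonal to $t$.
\item[(b)] $w\in B(u,v)$ if and only if $(u,w)$ has a partner
orthogonal to $v$.
\item[(c)] $B(u,v)=B(v,u)$, and this set contains $u$ and $v$.
\item[(d)] If $s\perp v$ and $u\in\spn{s,w}$, then $w\in B(u,v)$.
\item[(e)] If $s$ is a partner of $(u,v)$, then
$B(u,v)=\{w\in L:u\in\spn{s,w}\}$.
\item[(f)] If $B(u,v)$ contains two orthogonal points, then $u\perp v$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $x=\ell_1(u)\cap\ell_2(v)$, so that $x_1=u$ and $x_2=v$.

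(a) By~\eqref{far} we have $c_1(x,t)$, and
$c_1\leq r_1=a_{01}\rp a_0$.

(b) Since $r_0=a_1\rp a_{01}$, we have $r_0(x,w)$ if and only if some
$y\in\ell_1(u)$ satisfies $y\perp x$ and $a_{01}(y,w)$. Projection
along $2$ is a bijection $y\mapsto s=y_2$ from $\ell_1(u)$ to $L$ that
sends $x$ to $v$. So $y\perp x$ means $s\perp v$. By Lemma~\ref{key},
$a_{01}(y,w)$ means that $w\perp s$ and $u\in\spn{w,s}$.

(c) The same argument with directions $1$ and $2$ exchanged shows that
$r_0(x,w)$ holds if and only if $(v,w)$ has a partner orthogonal to
$u$. By (b), this says $w\in B(v,u)$. Also $e_1,e_2\leq r_0$, so
$u,v\in B(u,v)$.

(d) By (a), $(s,w)$ has a partner $s'\perp v$. Then
$u\in\spn{s,w}\subseteq\spn{s',w}$, so $s'$ is a partner of $(u,w)$,
and (b) applies.

(e) One inclusion is (d). Let $w\in B(u,v)$ and $t\perp s,w$. Then
$r_1(x,t)$ because $a_{01}\rp a_0=r_1$, and $\di(x,t)$ because
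$r_0\rp a_0=\di$. Hence $c_1(x,t)$, that is, $t\perp u$.

(f) Let $w\perp w'$ in $B(u,v)$. From $r_0\rp a_0=\di$ we get
$\di(x,w')$, so $c_0(x,w')$. Thus the projections of $x$ form a frame.
\end{proof}

A \emph{block} is a set $B(u,v)$ with $u\not\perp v$. By (f), a block
contains no orthogonal pair.

\begin{lem}\label{extend}
Let $B$ be a block, let $w\in B\cap\spn{y,z}$, and suppose
$z\notin B$. Then some block contains $B\cup\{y\}$.
\end{lem}
\begin{proof}
We use the parts of Lemma~\ref{blocks}. Write $B=B(u,v)$ and let $s$
be a partner of $(u,v)$. By (e), $u\notin\spn{s,z}$, so there is
$t\perp s,z$ with $t\not\perp u$. Consider the block
$B'=B(u,t)=B(t,u)$. Each $w'\in B$ satisfies $u\in\spn{s,w'}$ by (e),
and $s\perp t$, so $w'\in B'$ by (d). Hence $B\subseteq B'$.

In particular $w\in B(t,u)$, so by (b) the pair $(t,w)$ has a partner
$s'\perp u$. Since $z\perp t$ and $w\in\spn{z,y}$, (d) gives
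$y\in B(w,t)=B(t,w)$. By (e), $t\in\spn{s',y}$. As $s'\perp u$, (d)
now gives $y\in B(t,u)=B'$.
\end{proof}

\begin{defn}
A \emph{state} on a line is a non-empty subset that contains no
orthogonal pair and has convex complement.
\end{defn}

By Lemma~\ref{GS}, a state contains exactly one of any $p$ pairwise
orthogonal points of its line. Projections between lines carry states
to states.

\begin{lem}\label{states}
Every block is contained in a state.
\end{lem}
\begin{proof}
Given a block $B$, we want a set $I\subseteq L$ satisfying the
following propositional conditions:
\begin{itemize}
\item $w\in I$, for each $w\in B$;
\item $y\notin I$ or $z\notin I$, whenever $y\perp z$;
\item $w\in I$ implies $y\in I$ or $z\in I$, whenever $y\perp z$ and
$w\in\spn{y,z}$.
\end{itemize}
Every block containing $B$ satisfies the first two kinds. If it
violates a condition of the third kind, Lemma~\ref{extend} enlarges it
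to a block containing $y$, and that condition then holds in all
further enlargements. So each finite set of conditions is satisfied by
a block, and compactness finishes the proof.
\end{proof}

\begin{lem}\label{sunflower}
Let $I$ be a state on a $k$-line $L$, and let $x\in D$. If $x_m\in I$
for two different directions $m$, then $x_m\in I$ for all $m\neq k$.
\end{lem}
\begin{proof}
Let $x_i,x_j\in I$ with $i\neq j$. By Lemma~\ref{key} there is a
single $s\in L$ such that $s\perp x_m$ and $x_i\in\spn{s,x_m}$ for all
$m\neq i,k$. Since $s\perp x_j$, we have $s\notin I$. The complement
of $I$ is convex and omits $x_i$, so every such $x_m$ lies in $I$.
\end{proof}

A \emph{planar quotient} is a map $h$ from $D$ onto the base of a
representation $\phi$ of $\L(p,0)$ such that $b(x,y)$ implies
$(hx,hy)\in b^\phi$, for all $b$. Such a map sends $i$-lines into
$i$-lines, so it commutes with projections. Being surjective, it
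therefore sends $i$-lines onto $i$-lines. In particular it is
determined, up to isomorphism, by its kernel.

\begin{lem}\label{quotient}
For every state $I$ on a line $L$, there is a planar quotient that is
constant on $I$.
\end{lem}
\begin{proof}
After permuting indices we may assume that $L$ is a $2$-line.

\emph{A colouring.} Let $L=L_1,\dots,L_p$ be the $2$-lines through the
points of a frame of some $0$-line, chosen so that the frame meets
$L$. Let $I_n$ be the projection of $I$ onto $L_n$ along $1$. On any
$0$-line $M$ the $p$ points $M\cap L_n$ are pairwise orthogonal, so
exactly one of them lies in the projection of $I$ onto $M$ along $1$.
That is, there is exactly one $n$ for which $M$ meets $I_n$. Give all
points of $M$ the colour $n$.

On a line $K$ of non-zero direction, the points of colour $n$ form the
projection of $I_n$ along $0$, which is a state. On $L$ the points of
colour $1$ form $I$. By Lemma~\ref{sunflower}, for every $x\in D$,
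\begin{equation}\label{colours}
\text{the $p$ projections of $x$ on $K$ have a single colour, or all
$p$ colours.}
\end{equation}
Note that the projection along $0$ has the colour of $x$.

\emph{An equivalence relation.} For $i\neq0$, write $x\sim_iy$ if $x$
and $y$ lie on the same $i$-line and have the same colour. Let $i,j,m$
be distinct and non-zero, and suppose $x\sim_iy\sim_jz$. The
projections of $x$ on $\ell_j(y)$ along $0$ and along $i$ have the
same colour. By~\eqref{colours} so does the projection $x_m$, and
$x\sim_mx_m\sim_jz$. Hence ${\sim_i}|{\sim_j}={\sim_m}|{\sim_j}$.
Taking converses, we can change the second index in the same way.
There are at least three non-zero directions, so the relation
${\sim}={\sim_i}|{\sim_j}$ is the same for all distinct non-zero
$i,j$. It is a product of two commuting equivalence relations, hence
an equivalence relation. For any distinct non-zero $i,j$,
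\begin{equation}\label{sim}
x\sim y\iff x,\ y\text{ and }\ell_i(x)\cap\ell_j(y)\text{ have the
same colour.}
\end{equation}
In particular, points on a line of non-zero direction are equivalent
exactly when they have the same colour. Let $h:D\to D/{\sim}$ be the
quotient map. It is constant on $I$.

\emph{The quotient is a plane.} Let $K,K'$ be $k$-lines, $k\neq0$,
containing equivalent points $y\in K$ and $y'\in K'$ of colour $n$. We
claim that each $x\in K$ is equivalent to a point of $K'$. If the
projections of $x$ on $K'$ have a single colour, then $x$ is
equivalent to its projection along any direction other than $0$ and
$k$. Otherwise, by~\eqref{colours}, some projection $x_m$ has colour
$n$, and $x_m\sim y'\sim y$. Then $x$ has colour $n$. This is clear if
$m=0$, and otherwise it follows from~\eqref{sim}, since
$x=\ell_m(x_m)\cap\ell_k(y)$. Thus $x\sim y\sim y'$, proving the claim.

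So for $k\neq0$ the images of the $k$-lines partition $D/{\sim}$, and
each has exactly one point of each colour. The image of a $0$-line $M$
is a whole colour class, since each $y$ with the colour of $M$ is
equivalent to $\ell_1(y)\cap M$. By these facts and~\eqref{sim}, images
of lines of different directions meet in exactly one point. Hence
$D/{\sim}$ has $p^2$ points, and each of the $p+1$ directions
partitions it into $p$ sets of size $p$. The sets through a given point
cover $(p+1)(p-1)=p^2-1$ other points. This is an affine plane of order
$p$. Let $\phi$ be the associated representation.

\emph{Relations are preserved.} Suppose $c_i(x,y)$, and choose
$j\neq0,i$. The lines $\ell_i(x)$ and $\ell_i(y)$ cut a $j$-line in
orthogonal points, which have different colours. So these two lines
have different images, and $(hx,hy)\in c_i^\phi$. The set of elements
preserved by $h$ is closed under meets and relative products. It
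therefore contains all $a_i$ and $a_{ij}$, and by~\eqref{prod1}
and~\eqref{prod2} it contains the coatoms $r_i$ and $\di$. Every
element is a meet of coatoms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
By Lemmas~\ref{states} and~\ref{quotient}, each block is sent to a
single point by some planar quotient. Blocks exist, for example
$B(u,u)$, so planar quotients exist.

\emph{Subdirect decomposition.} We show that if $b(x,y)$ fails, then
$(hx,hy)\notin b^\phi$ for some planar quotient $h$. We may assume that
$b$ is a coatom, and by symmetry that it is $r_1$ or $\di$. On
$L=\ell_0(y)$ put $u=x_1$ and $v=x_2$, and let $s$ be a partner of
$(u,v)$. Since $c_1\leq b$, we have $u\not\perp y$. So $B=B(u,y)$ is a
block containing $y$ and the point $u\in\spn{s,v}$.

Let $b=r_1$. If $v\in B$, then by Lemma~\ref{blocks}(b) the pair
$(u,v)$ has a partner orthogonal to $y$, and $a_{01}\rp a_0=r_1$ gives
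$r_1(x,y)$. Hence $v\notin B$. By Lemma~\ref{extend} some block
contains $u,y,s$, so some $h$ has $hy=hu=hs\neq hv$. Since $hu\neq hv$,
the point $hx$ is not on $h(L)$. Thus $(hx,hy)\in a_1^\phi$, as
required.

Let $b=\di$, and suppose $s\in B=B(y,u)$. By Lemma~\ref{blocks}(b)
there is $t\perp u,s$ with $y\in\spn{t,s}$. By (a), the pair $(u,s)$
has a partner $w\perp t$. Then $w\perp y$, and $w\in B(u,v)$ by (d).
Now $r_0\rp a_0=\di$ gives $\di(x,y)$, a contradiction. Hence
$s\notin B$, and by Lemma~\ref{extend} some block contains $u,y,v$. The
corresponding quotient has $hu=hv=hy$, so $hx=hy$, as required.

Choose one planar quotient $h_\lambda:D\to D_\lambda$ for each possible
kernel. We have shown that $b(x,y)$ holds if and only if it holds in
every $D_\lambda$. The case $b=\id$ shows that $D$ embeds in
$\prod D_\lambda$, so $\theta$ is a subdirect product.

\emph{The finite case.} Let $D$ be finite, so that there are finitely
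many coordinates $\lambda$. We show that the embedding is onto. Put
$\supp(u,v)=\{\lambda:h_\lambda u\neq h_\lambda v\}$. Projections
between lines preserve supports. Fix $\lambda$ and a $0$-line $L$, and
choose $u,v\in L$ so that $S=\supp(u,v)$ is minimal among the supports
of pairs in $L$ that contain $\lambda$. Let $x=\ell_1(u)\cap\ell_2(v)$.
In each coordinate in $S$, the points $x_1,\dots,x_p$ take all $p$
values on the image of $L$. In the other coordinates they all agree
with $x$.

Suppose there is $\mu\in S\setminus\{\lambda\}$. The kernels of
$h_\lambda$ and $h_\mu$ differ on $L$, because every point is
determined by two of its projections on $L$. So some $t\in L$ agrees
with $x_i$ at $\lambda$ and with $x_j$ at $\mu$, where $i\neq j$.
Choose $m\neq0,i,j$ and a partner $t'$ of $(t,x_m)$. By
Lemma~\ref{span}, $t$ agrees in each coordinate with $t'$ or with
$x_m$, so $t'$ agrees with $t$ at $\lambda$ and $\mu$.

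The point $t'$ differs from $x$ in every coordinate: on $S$ because
there $x$ is off the image of $L$, and elsewhere because $t'\perp x_m$.
Thus $\di(x,t')$. By~\eqref{prod2} there is $y\in L$ with
$(\id+a_{ij})(x,y)$ and $y\perp t'$. In each coordinate $y$ agrees with
$x_i$ or $x_j$, so it agrees with $x_j$ at $\lambda$ and with $x_i$ at
$\mu$. Then $\lambda\in\supp(x_i,y)\subseteq S\setminus\{\mu\}$,
contrary to minimality.

Hence $S=\{\lambda\}$. So within $L$ we can give $x_1$ any value at
$\lambda$ on the image of $L$, without changing its other coordinates.
A sequence of projections carries $(L,x_1)$ to any other line with a
point on it, so the same is true there. Moving first along a $0$-line
and then along a $1$-line, we can change the $\lambda$-coordinate of any
point of $D$ at will. Therefore $D=\prod D_\lambda$. Conversely, direct
products of representations are weak representations.
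\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For a line, apply Theorem~\ref{structure}. Let $G$ have dimension at
least $2$, and let $\theta$ be a weak representation of its Lyndon
algebra. The map $U\mapsto(\id+\sum U)^\theta$ embeds the lattice of
subspaces of $G$ in a lattice of commuting equivalence relations. By
J\'onsson~\cite{J53,J54}, $G$ then satisfies Desargues' theorem. Hence
$G$ is a hyperplane in a projective geometry of one higher dimension,
and its algebra is representable by~\cite[Theorem~1]{Ly61}.
\end{proof}

\section{The Algebras $\L(p,n)$}
The algebra $\L(p,n)$ of~\cite{AHM} has atoms $t_1,\dots,t_n$ in
addition to those of $\L(p,0)$. Write $A=\sum a_i$ and $T=\sum t_l$.
Products of the $a_i$ are as before, with $A$ in place of $\di$, and
\[a_i\rp t_l=T,\qquad t_l\rp t_l=\id+A,\qquad
t_l\rp t_m=A\quad(l\neq m).\]

\begin{cor}\label{lpn}
If $\L(p,n)\in\wRRA$, then $2n\leq p$ and there is a projective plane
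of order $p$.
\end{cor}
\begin{proof}
Each class of the equivalence relation $(\id+A)^\theta$ carries a weak
representation of $\L(p,0)$, so the plane exists. Let $n\geq1$ and take
$x,y$ with $t_1(x,y)$. Using $a_0\rp t_l=T$ twice, choose for each $l$
points $u_l,v_l$ with $a_0(x,u_l)$, $a_0(u_l,v_l)$, $t_l(u_l,y)$ and
$t_l(v_l,y)$. These $2n$ points lie on $\ell_0(x)$. They are pairwise
orthogonal, because $t_l\rp t_m=A$ for $l\neq m$. By Lemma~\ref{GS},
$2n\leq p$.
\end{proof}

Consequently Theorem~11 and Corollary~12 of~\cite{AHM} are false, in
the numbering of the arXiv version. For instance,
$\L(3,2)\notin\wRRA$. The error is in Lemma~10 there. One takes two
copies of a power of a plane and colours the edges between them at
random with $t_1,\dots,t_n$. The proof checks that any two distinct
points in one copy are joined by a path coloured $t_1,t_2$. Since
$t_1\rp t_2=A$, all such pairs would have to lie in the image of $A$.
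But distinct points that agree in some coordinate do not. The problem
does not arise for a single plane, so it does not affect the
representations of $\L(p,n)$ for large $p$ in~\cite{AHM,Alm17}.

The following theorem, proved in the appendix, provides replacements.

\begin{thm}\label{repair}
For each $k\geq3$ there is an algebra $\R_k\in\wRRA\setminus\RRA$ with
$6k+11$ atoms, all of whose $\gamma$-generated subalgebras are
representable when $8^\gamma<k$.
\end{thm}

If $8^\gamma<k$, then $\R_k$ satisfies every equation in $\gamma$
variables that is valid in \RRA. So no set of equations in finitely
many variables defines \RRA\ over \wRRA, as was stated
in~\cite[Theorem~1]{AHM}.

\section{Equational Complexity}
The \emph{equational complexity} $\beta_{\sf V}(m)$ of a variety
${\sf V}$ is the least $N$ such that every algebra outside ${\sf V}$
with at most $m$ elements violates an equation of ${\sf V}$ of length
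at most $N$~\cite{McN}. Theorem~\ref{main} lets us transfer to \wRRA\
the arguments given for \RRA\ in~\cite{Jon91,Alm12}.

\begin{cor}\label{variables}
No class ${\sf K}$ with $\RRA\subseteq{\sf K}\subseteq\wRRA$ is defined
by universal sentences in finitely many variables. Moreover, for
$m\geq2^{10}$,
\[\beta_{\wRRA}(m)>\log_2(\log_2m-9).\]
\end{cor}
\begin{proof}
Let $p\equiv6\pmod8$. Then $p\equiv2\pmod4$ and $p$ is not a sum of two
squares, so there is no plane of order $p$~\cite{BR}. Hence
$\L(p,0)\notin\wRRA$.

Take $\gamma$ elements of $\L(p,0)$, where $2^\gamma<p+1$. Some two
atoms $a_i,a_j$ lie below exactly the same ones. So these elements
belong to the subalgebra in which $a_i+a_j$ is an atom and the other
atoms are unchanged. For a prime $q>p$, that subalgebra embeds in the
representable algebra $\L(q,0)$, by sending $a_i+a_j$ to
$a_i+a_j+a_{p+1}+\dots+a_q$ and fixing the other atoms. Thus $\L(p,0)$
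satisfies every universal sentence in $\gamma$ variables that holds in
\RRA. This proves the first statement.

For the second, take the largest $p\equiv6\pmod8$ with
$|\L(p,0)|=2^{p+2}\leq m$. Then $p+1>\log_2m-9$, and an equation of
\wRRA\ that fails in $\L(p,0)$ has at least $\log_2(p+1)$ variables.
\end{proof}

\section{Open Questions}
The weak representations built in the appendix are not shown to be
finite. In view of Corollary~\ref{lpn}, the example in~\cite{AHM} does
not answer the following question from Alm's thesis, and we have not
answered it either.

\begin{prob}
Can a non-representable relation algebra have a weak representation
over a finite set?
\end{prob}

Problem~4 of~\cite{AHM} asks whether all Monk algebras are weakly
representable. A small example shows that they are not. Take colours
$a,b,c$, forbid monochromatic triangles, and split $a$ into
$a_1,a_2,a_3$. In a weak representation, a pair $(u,v)$ in $\di$ has
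points $z_1,z_2,z_3$ with $a_i(u,z_i)$ and $b(z_i,v)$. For $i\neq j$ we
have $(a_i\rp a_j)\cdot(b\rp b)=c$, so the $z_i$ form a forbidden
triangle. This argument needs the number of colours to be small.

\begin{prob}
Which Monk algebras with four or more colours are weakly representable?
\end{prob}

Theorem~\ref{main} shows that meets and relative products can force
the existence of a representation that respects joins. We do not know
how common this is.

\begin{prob}
Do weak representability and representability coincide for almost all
finite relation algebras?
\end{prob}

\appendix
\section{Appendix: proof of Theorem~\ref{repair}}
We use a variant of the rainbow construction of Hirsch and
Hodkinson~\cite{HH}; see~\cite{HM00,HHM} for earlier work on weak
representations in this direction. The algebra encodes the pigeonhole
principle for $k+1$ pigeons and $k$ holes.

\emph{The algebra.} Let $[k]=\{1,\dots,k\}$ and
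$\Lambda=\{*\}\cup([k+1]\times[3])$. The diversity atoms of $\R_k$, all
self-converse, are a yellow atom ${\sf y}$, a white atom ${\sf w}$,
green atoms ${\sf g}_\alpha$ for $\alpha\in\Lambda$, and the red atoms
\[f,\quad d_{12},\quad d_{23},\quad d_{13},\quad
s_{t,c}\ \ (t\in[3],\ c\in[k]).\]
With $\id$ this makes $6k+11$ atoms. Put $d_{tr}=d_{rt}$,
$s_{t,X}=\sum_{c\in X}s_{t,c}$ and $S_t=s_{t,[k]}$. Define a symmetric
function $\rho$ on $\Lambda^2$ by
\begin{align*}
\rho(*,(i,t))&=S_t,&\rho((i,1),(i,2))&=d_{12},\\
\rho((i,2),(i,3))&=d_{23},&\rho((i,1),(j,3))&=d_{13}\quad(i\neq j),
\end{align*}
and let $\rho(\alpha,\beta)=f$ in all other cases, including
$\alpha=\beta$. The following triples of diversity atoms, in any order,
are \emph{forbidden}:
\begin{enumerate}
\item[(F1)] $({\sf y},{\sf y},a)$, where $a$ is not red;
\item[(F2)] $({\sf g}_\alpha,{\sf g}_\beta,a)$, where $a$ is red and
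$a\not\leq\rho(\alpha,\beta)$;
\item[(F3)] $(s_{1,c},s_{2,c'},d_{12})$ and $(s_{2,c},s_{3,c'},d_{23})$
for $c\neq c'$, and $(s_{1,c},s_{3,c},d_{13})$.
\end{enumerate}
For diversity atoms $a,a'$, let $a\rp a'$ be the join of the diversity
atoms $a''$ such that $(a,a',a'')$ is not forbidden, together with
$\id$ if $a=a'$. Let $\id$ be the identity and extend by additivity.
All relation algebra axioms except associativity are immediate.
Associativity will follow from the weak representation below.

For a two-element set $\Phi\subseteq[k]$, exchanging the two members of
$\Phi$ induces an automorphism of $\R_k$. Its fixed points form a
subalgebra $\R_k^\Phi$, in which the three elements $s_{t,\Phi}$ are
atoms and the remaining atoms are unchanged. If $8^\gamma<k$, any
$\gamma$ elements lie in some $\R_k^\Phi$. Indeed, each $c\in[k]$
determines $3\gamma$ bits, recording which of the atoms $s_{t,c}$ lie
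below which elements, and two values of $c$ give the same bits.

\emph{$\R_k$ is not representable.} In a representation take a white
edge $(u,v)$. For each $\alpha$ there is $z_\alpha$ with
${\sf g}_\alpha(u,z_\alpha)$ and ${\sf y}(z_\alpha,v)$. These points
are distinct, and $\rho(\alpha,\beta)$ holds of $(z_\alpha,z_\beta)$
for $\alpha\neq\beta$, by (F1) and (F2). Let $s_{t,c(i,t)}$ be the atom
that holds of $(z_*,z_{(i,t)})$. By (F3), $c(i,1)=c(i,2)=c(i,3)$, and
$c(i,1)\neq c(j,3)$ for $i\neq j$. This gives $k+1$ distinct members of
$[k]$, which is impossible.

\emph{Networks.} A \emph{label} is a diversity atom or a non-zero
element below some $S_t$. A triple of labels is \emph{consistent} if
each is below the product of the other two. A \emph{pattern} is a
sequence $X=(X_1,\dots,X_{k+1})$ of non-empty subsets of $[k]$ in which
no singleton $X_i$ is contained in an $X_j$ with $j\neq i$. Let
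$\rho_X$ agree with $\rho$, except that
$\rho_X(*,(i,t))=\rho_X((i,t),*)=s_{t,X_i}$. Every triple
\begin{equation}\label{pattern}
\big(\rho_X(\alpha,\beta),\ \rho_X(\beta,\delta),\
\rho_X(\alpha,\delta)\big)
\end{equation}
is consistent. Indeed only (F3) can apply, and it affects only the
triples $(s_{1,X_i},s_{2,X_i},d_{12})$, $(s_{2,X_i},s_{3,X_i},d_{23})$
and $(s_{1,X_i},s_{3,X_j},d_{13})$ with $i\neq j$. The first two are
clearly consistent, and the third is consistent because $X$ is a
pattern.

Let $N$ label the edges of a finite complete graph, and put
$N(u,u)=\id$. A node $z$ is an \emph{$\alpha$-apex} of the ordered pair
$(u,v)$ if $N(u,z)={\sf g}_\alpha$ and $N(v,z)={\sf y}$. Call $N$ a
\emph{network} if
\begin{enumerate}
\item[(N1)] all its triangles are consistent, and
\item[(N2)] each pair $(u,v)$ has a pattern $X$ such that
$N(z,z')=\rho_X(\alpha,\beta)$ whenever $z\neq z'$ are an $\alpha$-apex
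and a $\beta$-apex of $(u,v)$.
\end{enumerate}
For a pair with at most two apexes, (N2) follows from (N1). An edge
between them has a label below $\rho(\alpha,\beta)$, so it prescribes
at most one set $X_i$. We take every other $X_j$ to be one fixed
two-element set, chosen to avoid $X_i$ if $X_i$ is a singleton.

\emph{Adding a witness.} Suppose $N(u,v)\leq b\rp b'$, and no node $z$
has $N(u,z)\leq b$ and $N(z,v)\leq b'$. We add such a node. First we
choose labels $l\leq b$ and $l'\leq b'$ for its edges to $u$ and $v$.
If $u=v$, let $l=l'$ be a diversity atom below $b\cdot b'$. Otherwise
put $Z=N(u,v)$; we need $(Z,l,l')$ to be consistent. If $Z$ is an atom,
choose atoms with $Z\leq l\rp l'$. Neither is $\id$, because $u$ and
$v$ are not witnesses.

It remains to consider $Z\leq S_t$. Both $b$ and $b'$ lie above
diversity atoms, again because $u$ and $v$ are not witnesses. If there
are diversity atoms $l\leq b$ and $l'\leq b'$ with $S_t\leq l\rp l'$,
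use them. Suppose there are none. Since $S_t\leq s_{t,c}\rp a$ for
every diversity atom $a$, both $b$ and $b'$ are disjoint from $S_t$.
Hence $Z\leq(b\cdot\di)\rp(b'\cdot\di)$. A product of two diversity
atoms is above $S_t$ or disjoint from it, unless for some $r\neq t$ one
atom is $d_{rt}$ and the other is below $S_r$. By symmetry assume
$s_{r,c}\leq b$ and $d_{rt}\leq b'$. Now $S_t\leq s_{r,c}\rp a$ for all
diversity atoms $a\neq d_{rt}$, and $S_t\leq a\rp d_{rt}$ for all
diversity atoms $a\not\leq S_r$. So $b'\cdot\di=d_{rt}$ and
$b\cdot\di\leq S_r$. The labels $l'=d_{rt}$ and
$l=b\cdot\di\cdot(Z\rp d_{rt})$ are as required.

Add $z$ with $N(u,z)=l$ and $N(z,v)=l'$. For each old node $x\neq u,v$,
consider the paths $z,u,x$ and $z,v,x$. Call a path yellow or green if
both its edges are.
\begin{itemize}
\item If neither path is yellow, put $N(z,x)={\sf w}$.
\item If some path is yellow and neither is green, put $N(z,x)=f$.
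\item Otherwise $z$ and $x$ are an $\alpha$-apex and a $\beta$-apex of
$(u,v)$ or of $(v,u)$. Which of these pairs it is depends only on
$l,l'$. Put $N(z,x)=\rho_X(\alpha,\beta)$, using the pattern of that
pair.
\end{itemize}
The only forbidden triples containing ${\sf w}$ have two yellow
entries, and the only ones containing $f$ have two green entries. So
the triangles $z,u,x$ and $z,v,x$ are consistent. In a triangle
$z,x,x'$ with $x,x'\notin\{u,v\}$, the two edges at $z$ are white or
red. Only (F3) can apply, and then both edges were labelled by the
third rule, so the triangle has the form~\eqref{pattern}. This proves
(N1).

The only edges at $z$ that can be green or yellow go to $u$ and $v$.
Hence pairs containing $z$ have at most two apexes, and $z$ can be an
apex only of $(u,v)$ or $(v,u)$, where we followed the pattern. This
proves (N2).

\emph{The limit.} Start with one node, and add witnesses in a sequence
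that eventually treats every $u,v,b,b'$. On the union put
$b^\theta=\{(u,v):N(u,v)\leq b\}$. This respects $0,1,\id$, meets and
converse. It respects $\rp$ by (N1) and the presence of all witnesses.
It is injective, because $\id\leq a\rp a$ forces each diversity atom
$a$ to occur as a label. So $\R_k\in\wRRA$.

Finally, run the same construction for $\R_k^\Phi$. Use only its
diversity atoms as labels, and only patterns whose sets are $\Phi$ or
singletons outside $\Phi$. The labels $l,l'$ can always be chosen to be
atoms of $\R_k^\Phi$, since $N(u,v)$ is one. When a new pattern is
needed, $\Phi$ serves as the fixed two-element set. Every edge of the
limit is then labelled by an atom of $\R_k^\Phi$, so $\theta$ also
respects joins and complements. Thus $\R_k^\Phi$ is representable, and
so are its subalgebras.\qed

\end{document}
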